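\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,framed,url}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\cind}{\mathrm{cIND}_G}
\newcommand{\Count}{\textnormal{\texttt{Count}}}
\newcommand{\Sample}{\textnormal{\texttt{Sample}}}
\newcommand{\Score}{\textnormal{\texttt{Score}}}
\newcommand{\Resample}{\textnormal{\texttt{Resample}}}
\newcommand{\Descend}{\textnormal{\texttt{Descend}}}
\newcommand{\Fail}{\textnormal{\texttt{Fail}}}
\newcommand{\shortrule}{\begin{center}\rule{0.5\textwidth}{0.4pt}\end{center}}

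\title{Counting and sampling with a colourful decision oracle:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dell, Lapinskas and Meeks proved that the number of edges of an $n$-vertex $k$-hypergraph can be approximated to within $1\pm\eps$ using $\OO(\eps^{-2}k^{6k}\log^{4k+7}n)$ queries to its colourful independence oracle. We give a short, self-contained proof. It has two steps: an induction on $k$ which bounds the mean and the reciprocal mean of a random ``score'', and one second-moment calculation. No intermediate estimate is ever required to be accurate. The proof gives the smaller bound $\OO(\eps^{-2}(5k)^{2k}\log^{2k+2}n)$, with $\OO(n)$ time per query, and it also yields their theorem on approximately uniform sampling.
\end{abstract}

\section{Introduction}\label{sec:intro}

An algorithm which detects a witness can often be made to estimate how many witnesses there are. For problems in NP this goes back to Stockmeyer~\cite{Sto}. The classical reductions lose a polynomial factor, which is too much in fine-grained complexity, where the exponent of the running time is the object of study. Following work on graphs by Dell and Lapinskas~\cite{DL} and Beame et al.~\cite{Beame}, a reduction losing only a polylogarithmic factor was found by Dell, Lapinskas and Meeks~\cite{DLM}. It applies when the witnesses are the edges of a $k$-hypergraph, as they are for \textsc{$k$-Clique}, \textsc{$k$-SUM} and \textsc{$k$-Orthogonal Vectors}. The purpose of this paper is to prove their result more simply.

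\subsection{The $k$-hypergraph framework}

Let $G$ be a $k$-hypergraph with vertex set $V$ and with $e(G)$ edges. A \emph{box} is a tuple $X=(X_1,\dots,X_k)$ of disjoint, possibly empty, subsets of $V$. Let $E(X)$ be the set of edges with exactly one vertex in each $X_i$, and let $e(X)=|E(X)|$. The \emph{colourful independence oracle} returns $\cind(X)=1$ if $e(X)=0$, and $\cind(X)=0$ otherwise. An algorithm with \emph{colourful oracle access} to $G$ knows $V$ and $k$, and learns about the edges only from this oracle.

\begin{theorem}\label{thm:count}
Given colourful oracle access to an $n$-vertex $k$-hypergraph $G$ and rationals $\eps,\delta\in(0,1)$, a randomised algorithm $\Count(G,\eps,\delta)$ returns a rational number which lies in $(1\pm\eps)e(G)$ with probability at least $1-\delta$. Every execution makes $\OO(T)$ queries and takes time $\OO(nT)$, where
\[
  T=\ceil{\log(1/\delta)}\,\eps^{-2}(5k)^{2k}\log^{2k+2}n.
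\]
\end{theorem}

All implicit constants in this paper are absolute. Since $(5k)^{2k}=\OO(k^{6k})$, Theorem~\ref{thm:count} contains the main theorem of~\cite{DLM}, which has $k^{6k}\log^{4k+7}n$ in place of $(5k)^{2k}\log^{2k+2}n$. The same argument gives sampling.

\begin{theorem}\label{thm:sample}
Given colourful oracle access to an $n$-vertex $k$-hypergraph $G$ with $e(G)\ge1$ and a rational $\eps\in(0,1)$, a randomised algorithm $\Sample(G,\eps)$ returns an edge or $\Fail$, and returns each edge with probability in $(1\pm\eps)/e(G)$. Every execution makes $\OO(T')$ queries and takes time $\OO(nT')$, where
\[
  T'=\eps^{-1}\log^2(4/\eps)\,(5k)^{2k+1}\log^{2k+3}n.
\]
\end{theorem}

The corresponding bound in~\cite{DLM} is $\eps^{-2}k^{7k}\log^{4k+11}n$. The applications in that paper use the two theorems as black boxes, and we do not repeat them.

The proof in~\cite{DLM} first builds a \emph{coarse} counter, accurate to a factor of $(k\log n)^{\OO(k)}$ with high probability, and then reduces accurate counting to it. Bhattacharya, Bishnu, Ghosh and Mishra~\cite{BBGM} improved the coarse counter and obtained $\OO_k(\eps^{-2}\log^{3k+5}n)$ queries with high success probability. The closest work in spirit is that of Goldreich~\cite{Gol}, on cliques of fixed size. According to its abstract, it gives conceptually simpler presentations of these reductions, again organised around coarse counting, and one slightly better reduction. We have not compared its exponent with ours, and we claim no priority for the exponent. An exponent linear in $k$ is unavoidable~\cite{DLM24}. An output-sensitive version of the theorem, with more queries, is proved in~\cite{CEV}.

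Our simplification is to drop the requirement that coarse estimates be correct. We use a random score $s$ for a box $X$ about which we prove only that
\[
  \E(s)\le (k\ceil{\log n})^k\,e(X)\qquad\text{and}\qquad \E(1/s)\le 3^k/e(X).
\]
These bounds have short proofs, and they are exactly what a variance calculation for importance sampling needs. Several parts of the proofs in~\cite{DLM,BBGM} then disappear: the gap problem, the search over guesses for $e(G)$, the bucketing of vertices by degree, the amplification of coarse estimates, the binning of the list, Bernstein's inequality, and the tracking of errors and failure events from round to round.

The ingredients have the following sources. A weighted list of subinstances, pruned with the help of coarse estimates, is the strategy of~\cite{Beame,DLM}. Querying all combinations of random subsets of the colour classes, and analysing the result one class at a time, is from~\cite{DLM}; colour-coding is from~\cite{AYZ}. Our bound on $\E(1/s)$ is a discrete, truncated form of the Gumbel-perturbation bound of Hazan and Jaakkola~\cite{HJ}, in the moment version of Balog et al.~\cite{BTGW}. Our pruning step is the usual resampling step of sequential Monte Carlo, whose relatives on search trees include~\cite{Knuth,AV}. Second-moment bounds of the shape $(1+c/N)^{\text{depth}}$ are familiar in that area~\cite{CDG}, and Vatsa and Eiers~\cite{VE} recently used one to avoid accurate intermediate estimates when counting words of a grammar. That coarse estimates suffice for self-reducible problems is due to Sinclair and Jerrum~\cite{SJ}. What we contribute is the way these ideas fit together. None of these results is used as a black box.

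\textbf{Organisation.} Section~\ref{sec:prelim} fixes notation and records three elementary facts. Section~\ref{sec:main} proves Theorem~\ref{thm:count} assuming the two bounds on the score, and Section~\ref{sec:score} proves those bounds. Section~\ref{sec:sample} proves Theorem~\ref{thm:sample}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

As in~\cite{DLM}, we take $k\ge2$ and work on a randomised word-RAM with $\Theta(\log n)$-bit words. We may assume $n\ge k$. We write $\log$ for $\log_2$, and a \emph{power of two} may have a negative exponent. Throughout,
\[
  m=e(G),\qquad h=\ceil{\log n},\qquad \ell=kh,\qquad B=(3\ell)^k.
\]
Thus $\ell\ge k\ge 2$ and $m\le n^k\le2^\ell$. Let $K$ be the least power of two with $K\ge k$, and let $p=k!/K^k$. Note that $1/p\le(2k)^k\le B$.

\subsection{Probabilistic results}

Let $(\alpha_1,\beta_1),\dots,(\alpha_N,\beta_N)$ be independent, identically distributed pairs of non-negative random variables, and let $\alpha=\sum_t\alpha_t$ and $\beta=\sum_t\beta_t$. Separating the diagonal terms of $\alpha\beta$ gives
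\begin{equation}\label{eq:pairs}
  \E(\alpha\beta)\le\E(\alpha)\E(\beta)+N\,\E(\alpha_1\beta_1).
\end{equation}

We also use the median trick. If each of $r$ independent random variables lies in a given interval with probability at least $3/4$, then by Hoeffding's inequality~\cite{Hoe} their median lies outside it with probability at most $\exp(-r/8)$.

Finally, a \emph{mark} is a random variable $\xi\in\{1,2,4,\dots,2^\ell\}$ with $\pr(\xi\ge2^a)=2^{-a}$ for $a=0,\dots,\ell$. It can be generated from $\ell$ fair coins, and $\E(\xi)=1+\ell/2\le\ell$.

\begin{lemma}\label{lem:marks}
Let $d_1,\dots,d_q$ be positive integers with sum $D\le2^\ell$, let $\xi_1,\dots,\xi_q$ be independent marks, and let $R=\max_i\xi_id_i$. Then $\E(1/R)\le3/D$.
\end{lemma}

\begin{proof}
Let $0<x\le D$. If $d_i\ge x$, then $\pr(\xi_id_i<x)=0$. Otherwise, the least integer $a$ with $2^a\ge x/d_i$ satisfies $1\le a\le\ell$ and $2^a<2x/d_i$, so $\pr(\xi_id_i<x)=1-2^{-a}\le\exp(-d_i/(2x))$. Multiplying over $i$ gives $\pr(R<x)\le\exp(-D/(2x))$. Hence
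\[
  \E(1/R)=\int_0^\infty\pr(R<1/t)\,dt\le\frac1D+\int_{1/D}^\infty\exp(-Dt/2)\,dt\le\frac3D.\qedhere
\]
\end{proof}

\section{The main algorithm}\label{sec:main}

\subsection{Sketch proof}

We keep a list of weighted boxes, starting from $N$ random colourings. In each round we cut every box into $2^k$ smaller boxes, and then draw at most $N$ of the pieces with probability proportional to weight times score. The drawn pieces are reweighted so that the weighted number of edges is unchanged in expectation. After $h$ rounds each box is a single edge, and we add up the weights.

This estimator is unbiased whatever the positive scores happen to be. Scores affect only its variance, and they do so only through ratios $s_j/s_i$ of two scores. Bounds on $\E(s)$ and $\E(1/s)$ control such ratios. They show that a round multiplies the second moment by at most $1+2B/N$, so $N=\OO(hB/\eps^2)$ is enough.

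\subsection{The main algorithm}

Here is what we need from the score. The proof is in Section~\ref{sec:score}.

\begin{lemma}\label{lem:score}
Given a box $X$, a randomised algorithm $\Score(X)$ makes $\OO(\ell^k)$ queries, takes time $\OO(n\ell^k)$, and returns a number $s$. If $e(X)=0$, then $s=0$. Otherwise $s$ is a power of two in $[1,2^{k\ell}]$, and
\[
  \E(s)\le\ell^ke(X),\qquad \E(1/s)\le3^k/e(X).
\]
\end{lemma}

\begin{definition}
A \emph{list} $L$ is a finite sequence of entries $(w,X)$, where $X$ is a box and the \emph{weight} $w$ is a power of two. For an edge $f$, let $Z_f(L)$ be the total weight of the entries with $f\in E(X)$. Let
\[
  Z(L)=\sum_fZ_f(L)=\sum_{(w,X)\in L}w\,e(X).
\]
\end{definition}

We round to powers of two throughout only so that every random choice can be made exactly with fair coins.

\begin{framed}
\noindent\textbf{Algorithm $\Resample(L,N)$.}

\smallskip\noindent\textbf{Input:} A list $L$ and a power of two $N\ge1$.

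\smallskip\noindent\textbf{Behaviour:} Returns a list $L'$ of at most $N$ entries. Each box of $L'$ is a box of $L$ and contains an edge. For every edge $f$,
\[
  \E\big(Z_f(L')\big)=Z_f(L),\qquad
  \E\big(Z_f(L')Z(L')\big)\le(1+2B/N)\,Z_f(L)Z(L).
\]
\shortrule
\begin{enumerate}[(R1)]
\item Run $\Score$ independently on the box of each entry, and discard the entries with score $0$. If none remain, return the empty list. Otherwise call the remaining entries $(w_i,X^i)$ and their scores $s_i$.
\item Let $S$ be the least power of two with $S\ge\sum_iw_is_i$.
\item Make $N$ independent draws. A draw picks each $i$ with probability $w_is_i/S$, and picks nothing with the remaining probability. If it picks $i$, it adds the entry $(S/(Ns_i),X^i)$ to an initially empty list $L'$. Return $L'$.
\end{enumerate}
\end{framed}

\begin{lemma}\label{lem:resample}
$\Resample$ has the stated behaviour.
\end{lemma}

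\begin{proof}
Step (R1) discards exactly the entries with no edges, so only the two moment statements need proof, and we may assume some entry remains. Write $m_i=e(X^i)\ge1$ and $I=\{i: f\in E(X^i)\}$.

First fix the scores. Let $\alpha_t$ and $\beta_t$ be the contributions of the $t$th draw to $Z_f(L')$ and $Z(L')$. Then
\[
  \E(\alpha_t)=\sum_{i\in I}\frac{w_is_i}{S}\cdot\frac{S}{Ns_i}=\frac{Z_f(L)}{N},\qquad
  \E(\beta_t)=\frac{Z(L)}{N},\qquad
  \E(\alpha_t\beta_t)=\frac{S}{N^2}\sum_{i\in I}\frac{w_im_i}{s_i}.
\]
This proves the first statement. By~\eqref{eq:pairs} and $S\le2\sum_jw_js_j$,
\[
  \E\big(Z_f(L')Z(L')\mid\text{scores}\big)\le Z_f(L)Z(L)+\frac2N\sum_{i\in I}\sum_jw_iw_jm_i\,\frac{s_j}{s_i}.
\]
Now average over the scores. We have $\E(s_j/s_i)\le Bm_j/m_i$: for $i\ne j$ by independence and Lemma~\ref{lem:score}, and for $i=j$ because $B\ge1$. So the double sum has mean at most $B\sum_{i\in I}w_i\sum_jw_jm_j=B\,Z_f(L)Z(L)$.
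\end{proof}

\begin{framed}
\noindent\textbf{Algorithm $\Descend(G,N)$.}

\smallskip\noindent\textbf{Input:} Colourful oracle access to $G$, and a power of two $N\ge1$.

\smallskip\noindent\textbf{Behaviour:} Returns a list $L$ of at most $N$ entries. Each box has the form $(\{v_1\},\dots,\{v_k\})$ for an edge $\{v_1,\dots,v_k\}$, so $Z(L)$ is the sum of the weights. For every edge $f$,
\begin{equation}\label{eq:moments}
  \E\big(Z_f(L)\big)=p,\qquad \E\big(Z_f(L)Z(L)\big)\le\exp(4hB/N)\,p^2m.
\end{equation}
\shortrule
\begin{enumerate}[(D1)]
\item Let $L$ consist of $N$ independent entries $(1/N,X)$. To generate $X$, give each vertex an independent uniform colour from $\{1,\dots,K\}$, and let $X_i$ be the set of vertices with colour $i$, for $1\le i\le k$.
\item Do the following $h$ times, and then return $L$.
\begin{enumerate}[(a)]
\item For each entry $(w,X)$, cut each $X_i$ into two parts whose sizes differ by at most one. Replace the entry by the $2^k$ entries of weight $w$ obtained by choosing one part of each $X_i$.
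\item Replace $L$ by $\Resample(L,N)$.
\end{enumerate}
\end{enumerate}
\end{framed}

\begin{lemma}\label{lem:descend}
$\Descend$ has the stated behaviour and makes $\OO(h2^kN\ell^k)$ queries. If $\log N=\OO(k\ell)$, it takes time $\OO(nh2^kN\ell^k)$.
\end{lemma}

\begin{proof}
\textbf{Correctness.} After $h$ halvings every set has at most one vertex, and after (D2b) every box contains an edge. So the final boxes have the stated form.

A box generated in (D1) contains any given edge with probability $p$, and contains at most $m$ edges. Hence after (D1) we have $\E(Z_f(L))=p$ and $\E(Z(L))=pm$, and by~\eqref{eq:pairs},
\[
  \E\big(Z_f(L)Z(L)\big)\le p^2m+pm/N\le(1+B/N)\,p^2m.
\]
Step (D2a) changes neither $Z_f(L)$ nor $Z(L)$, because each edge of a box lies in exactly one of its pieces. By Lemma~\ref{lem:resample}, applied conditionally on the current list, step (D2b) preserves $\E(Z_f(L))$ and multiplies $\E(Z_f(L)Z(L))$ by at most $1+2B/N$. Since $(1+2B/N)^{h+1}\le\exp(4hB/N)$, we obtain~\eqref{eq:moments}.

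\medskip\noindent\textbf{Running time and oracle queries.} Each round calls $\Score$ at most $2^kN$ times, and these calls account for the stated bounds. It remains to check that the arithmetic costs no more.

A new weight $S/(Ns_i)$ is at least $w_i/N$, and at most $2^{k\ell+k+1}$ times the largest old weight. So the exponents of the weights move by $\OO(k\ell)$ per round. All weights, and all partial sums of $\sum_iw_is_i$, are therefore binary fractions of $\OO(hk\ell)$ bits, that is, of $\OO(k\ell)$ words. Computing the partial sums takes time $\OO(2^kNk\ell)$ per round. To make a draw, choose a uniform multiple of the smallest weight in $[0,S)$ and locate it among the partial sums by binary search. This takes time $\OO(k^2\ell^2)=\OO(2^k\ell^k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
If $\eps<n^{-k}$, count the edges exactly by querying all $\binom nk<1/\eps$ sets of $k$ vertices. Otherwise, let $N$ be the least power of two with $N\ge32hB/\eps^2$. Run $\Descend(G,N)$ independently $8\ceil{\log(1/\delta)}$ times, and return the median of the values $Z(L)/p$.

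If $m=0$, the answer is always $0$. If $m>0$, summing~\eqref{eq:moments} over the edges gives
\[
  \E\big(Z(L)/p\big)=m,\qquad \E\big((Z(L)/p)^2\big)\le\exp(\eps^2/8)\,m^2\le(1+\eps^2/4)\,m^2.
\]
By Chebyshev's inequality, $|Z(L)/p-m|<\eps m$ with probability at least $3/4$. The median trick raises this to $1-\delta$.

Since $\eps\ge n^{-k}$, we have $\log N=\OO(k\ell)$. The bounds on time and queries now follow from Lemma~\ref{lem:descend}, because $h\le2\log n$ gives
\begin{equation}\label{eq:cost}
  h2^kN\ell^k=\OO\big(\eps^{-2}6^kk^{2k}h^{2k+2}\big)=\OO\big(\eps^{-2}(5k)^{2k}\log^{2k+2}n\big).
\end{equation}
This completes the proof.
\end{proof}

\section{Coarse counting in expectation}\label{sec:score}

We give each vertex a mark, and take the score of a box to be the largest product of marks on any of its edges. Marks take only $\ell+1$ values, so the oracle can find this maximum.

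\begin{framed}
\noindent\textbf{Algorithm $\Score(X)$.}

\smallskip\noindent\textbf{Input:} Colourful oracle access to $G$, and a box $X=(X_1,\dots,X_k)$.

\smallskip\noindent\textbf{Behaviour:} As in Lemma~\ref{lem:score}.
\shortrule
\begin{enumerate}[(C1)]
\item Give each vertex $v$ an independent mark $\xi_v$, and write $Y_{i,a}=\{v\in X_i:\xi_v\ge2^a\}$.
\item Query $\cind(Y_{1,a_1},\dots,Y_{k,a_k})$ for every $(a_1,\dots,a_k)\in\{0,\dots,\ell\}^k$.
\item Return the largest value of $2^{a_1+\dots+a_k}$ among the queries which detect an edge, or $0$ if none does.
\end{enumerate}
\end{framed}

\begin{proof}[Proof of Lemma~\ref{lem:score}]
\textbf{Running time and oracle queries.} The marks take time $\OO(n\ell)$. There are $(\ell+1)^k\le3\ell^k$ queries, and each can be prepared in time $\OO(n)$.

\medskip\noindent\textbf{Correctness.} If $e(X)=0$, the output is $0$. Otherwise it is $s=W(E(X))$, where for a non-empty family $F$ of vertex sets we put
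\[
  W(F)=\max_{f\in F}\prod_{v\in f}\xi_v.
\]
Bounding the maximum by the sum gives $\E(s)\le\E(\xi)^ke(X)\le\ell^ke(X)$.

The bound on $\E(1/s)$ is the case $j=k$ of the following claim, which we prove by induction on $j$. \emph{If $F$ is a family of $j$-sets, each with one vertex in each of $X_1,\dots,X_j$, and $1\le|F|\le2^\ell$, then $\E(1/W(F))\le3^j/|F|$.}

For $j=0$ we have $F=\{\emptyset\}$ and $W(F)=1$. Let $j\ge1$. For $v\in X_j$, let $F_v=\{f\setminus\{v\}:v\in f\in F\}$, so that $\sum_v|F_v|=|F|$. Expose the marks on $X_j$, and use them to choose a vertex $u\in X_j$ maximising $\xi_u|F_u|$. Then $F_u\ne\emptyset$ and $W(F)\ge\xi_uW(F_u)$. The marks on $X_1,\dots,X_{j-1}$ are independent of those exposed, so the induction hypothesis applies to $F_u$ and gives
\[
  \E\big(1/W(F)\mid\text{marks on }X_j\big)\le\frac{3^{j-1}}{\xi_u|F_u|}=\frac{3^{j-1}}{\max_v\xi_v|F_v|}.
\]
By Lemma~\ref{lem:marks}, applied to the non-zero numbers $|F_v|$, the right-hand side has mean at most $3^j/|F|$.
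\end{proof}

\section{Approximately uniform sampling}\label{sec:sample}

By~\eqref{eq:moments}, every edge has the same expected weight in the output of $\Descend$. So we return each edge with probability equal to its weight divided by a fixed large number $M$, and try again if nothing is returned. This is rejection sampling, as in~\cite{JVV}. The only bias comes from lists of total weight above $M$, and the second part of~\eqref{eq:moments} bounds it.

\begin{framed}
\noindent\textbf{Algorithm $\Sample(G,\eps)$.}

\smallskip\noindent\textbf{Input:} Colourful oracle access to $G$, where $m\ge1$, and a rational $\eps\in(0,1)$.

\smallskip\noindent\textbf{Behaviour:} As in Theorem~\ref{thm:sample}.
\shortrule
\begin{enumerate}[(S1)]
\item Let $\hat m=\Count(G,1/2,\eps/(4n^k))$. If $\hat m=0$, return $\Fail$. Let $M$ and $N$ be the least powers of two with $M\ge16p\hat m/\eps$ and $N\ge8hB$.
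\item Make up to $r=64\ceil{1/\eps}\ceil{\log(4/\eps)}$ independent trials. In a trial, let $L=\Descend(G,N)$. If $Z(L)\le M$, make one draw which picks each entry $(w,X)$ with probability $w/M$, and nothing with the remaining probability. If an entry is picked, halt and return its edge.
\item Return $\Fail$.
\end{enumerate}
\end{framed}

\begin{proof}[Proof of Theorem~\ref{thm:sample}]
\textbf{Correctness.} Condition on a value $\hat m\in[m/2,3m/2]$, so that $8pm/\eps\le M\le48pm/\eps$. A single trial returns the edge $f$ with probability
\[
  q_f=\E\big(Z_f(L)\,\mathbf{1}[Z(L)\le M]\big)/M.
\]
The indicator lies between $1-Z(L)/M$ and $1$. Since $\exp(4hB/N)\le2$, it follows from~\eqref{eq:moments} that
\[
  \frac pM\ge q_f\ge\frac pM\Big(1-\frac{2pm}{M}\Big)\ge\frac pM\Big(1-\frac\eps4\Big).
\]
Hence $q=\sum_fq_f\ge3pm/(4M)\ge\eps/64$, and so $(1-q)^r\le\eps/4$. The algorithm returns $f$ with probability $(1-(1-q)^r)\,q_f/q$. This is at least $(1-\eps/4)^2/m\ge(1-\eps/2)/m$, and at most $1/((1-\eps/4)m)\le(1+\eps/2)/m$. The event $\hat m\notin[m/2,3m/2]$ has probability at most $\eps/(4n^k)\le\eps/(4m)$. Without the conditioning, the probability of returning $f$ therefore lies in $(1\pm\eps)/m$.

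\medskip\noindent\textbf{Running time and oracle queries.} Steps (S1) and (S2) call $\Descend$ a total of $\OO(\ell+\eps^{-1}\log(4/\eps))$ times, always with $N=\OO(hB)$. As in~\eqref{eq:cost}, each call makes $\OO((5k)^{2k}\log^{2k+2}n)$ queries, and its time bound is $n$ times this. The draw in a trial is made as in Lemma~\ref{lem:descend}, on numbers which are longer by $\OO(\log(4/\eps))$ bits. This increases the time bound by a factor of at most $\OO(\log(4/\eps))$, and the stated bounds follow.
\end{proof}

\end{document}
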